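\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\wh}{\widehat}
\title{Amalgams and universal locally finite Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
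\maketitle
\tableofcontents

\section{Introduction}

B.~H.~Neumann showed in \cite{neumann} that two finite groups with a
common subgroup embed compatibly in a third finite group. P.~Hall
\cite{hall} constructed a countable locally finite group which contains
all countable locally finite groups, and in which every isomorphism
between finite subgroups is inner. In particular, finite groups have the
property that Hrushovski \cite{hrush} later proved for finite graphs:
partial automorphisms extend simultaneously to automorphisms of a larger
finite object. Song \cite{song} showed that the automorphism group of
Hall's group has ample generics.

The corresponding questions for Lie algebras have been answered in
neighbouring classes. Amalgamated products go back to Shirshov
\cite{shirshov}. Lichtman and Shirvani \cite{ls} and Wasserman
\cite{wass} constructed HNN extensions, in which a given derivation
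becomes inner, and Shahryari \cite{shah} used these to obtain
existentially closed Lie algebras. All these constructions leave the
class of locally finite algebras. D'Elb\'ee, M\"uller, Ramsey and Siniora
\cite{dmrs} amalgamate nilpotent Lie algebras of bounded class equipped
with a Lazard series. Simple locally finite Lie algebras were studied
by Bahturin and Strade \cite{bs}. To our knowledge it has not been
determined whether finite dimensional Lie algebras can be amalgamated in
finite dimension, or whether Hall's group has a Lie analogue.

This paper answers both questions. Finite dimensional Lie algebras over
a field $k$ have the amalgamation property if and only if $k$ has
positive characteristic. If $k$ is countable, the same condition is
necessary and sufficient for the existence of a universal countable
locally finite Lie algebra. In characteristic $p$ there is then a unique
homogeneous one, $\HH_k$. It is simple, and every derivation from a
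finite dimensional subalgebra into $\HH_k$ is inner.

At this point the analogy with groups breaks down. Let $k$ be finite.
One partial automorphism of a finite Lie algebra always extends to an
automorphism of a larger finite Lie algebra. Two need not extend
simultaneously, even for the non-abelian algebra of dimension two. We
deduce that $\Aut(\HH_k)$ has a generic element but no generic pair. For
restricted Lie algebras, on the other hand, the Hrushovski property and
ample generics both hold.

We now describe the contents. In Section~\ref{secglue} we treat
restricted Lie algebras. Their regular representations are free over a
common subalgebra, so suitable multiples can be identified. For
permutation representations this is Neumann's idea. A version for
modular representations of an amalgam, with injective modules in place
of free actions, is used by Pa\v{s}k\=unas in \cite[\S6.3]{pas}. We also
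need to vary the identification, so that the two algebras meet and
commute as little as possible.

In Section~\ref{seclevel} we study the finite dimensional restricted
quotients of the universal $p$-envelope. They are cut out by central
$p$-polynomials, as in the proofs of the Ado--Iwasawa theorem in
\cite{iwasawa} and \cite{jac52}. Central $p$-polynomials also underlie
Hochschild's work \cite{hoch} on killing cohomology classes in finite
dimension, and Bergman's treatment of epimorphisms \cite{bergepi}. What
we need is to choose such quotients compatibly for several algebras.

Section~\ref{secamal} contains the amalgamation theorem, the extension
of derivations, and the obstruction in characteristic zero. The
obstruction comes from Dynkin indices in diagonal direct limits, of the
kind studied in \cite{bz}. For the failure of amalgamation among compact
groups see \cite{bergcpt}. In Section~\ref{secuniv} we construct
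$\HH_k$. In Section~\ref{secaut} we give a necessary and sufficient
condition for partial automorphisms to extend, and show that it can
fail. The reason is that the Artin--Schreier map shrinks a finite
additive group containing $1$, while the Frobenius map does not. The
results are collected in Theorem~\ref{summary}.

Our embedding theorem for locally finite algebras requires countable
dimension. We do not know whether every locally finite Lie algebra of
uncountable dimension in characteristic $p$ embeds in a simple locally
finite one.

\subsection{Notation}

All algebras and vector spaces are over a field $k$. Except in
Section~\ref{seczero}, and where the contrary is stated, $k$ has
characteristic $p>0$. A Lie algebra is \emph{locally finite} if every
finite subset lies in a finite dimensional subalgebra. We write $U(L)$
for the enveloping algebra of $L$, and $u(\fa)$ for the restricted
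enveloping algebra of a restricted Lie algebra $\fa$. A
\emph{$p$-polynomial} is a polynomial of the form
$\sum_j\lambda_jX^{p^j}$. Modules are left modules.

An \emph{amalgam} consists of finite dimensional Lie algebras $A$ and $B$
with a common subalgebra $C$. A \emph{completion} is a Lie algebra $D$
with embeddings of $A$ and $B$ which agree on $C$. It is \emph{strong}
if the images of $A$ and $B$ meet only in the image of $C$. The
\emph{amalgamation property} is the assertion that every amalgam has a
finite dimensional completion. An action of a group on an amalgam is a
pair of actions on $A$ and $B$ which preserve $C$ and agree on it. We use
the same terms for restricted Lie algebras, with restricted subalgebras
and homomorphisms. A \emph{partial automorphism} is an isomorphism
between two subalgebras.

\section{Restricted Lie algebras}\label{secglue}

Let $\fc$ be a restricted subalgebra of a finite dimensional restricted
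Lie algebra $\fa$, and let $a_1,\ldots,a_r$ be a basis of a complement
to $\fc$. By the restricted Poincar\'e--Birkhoff--Witt theorem
\cite[Ch.~V, \S7]{jacobson}, the monomials
\begin{equation}\label{pbw}
a_1^{i_1}\cdots a_r^{i_r},\qquad 0\le i_1,\ldots,i_r<p,
\end{equation}
form a basis of $u(\fa)$ as a module over its subalgebra $u(\fc)$. In
particular, $\fa\cap u(\fc)=\fc$.

\begin{prop}\label{resteppa}
Let $\varphi:\fc\to\fc'$ be an isomorphism between restricted
subalgebras of $\fa$, and let $\fa$ act on $V=u(\fa)$ by left
multiplication. Then there is $g\in\GL(V)$ such that
$gxg^{-1}=\varphi(x)$ for all $x\in\fc$.
\end{prop}
\begin{proof}
The algebra $u(\fc)$ acts on $V$ in two ways, directly and through
$\varphi$. Both modules are free of rank $p^{\dim\fa-\dim\fc}$. Let $g$
be an isomorphism from the first to the second.
\end{proof}

For the rest of the section, let $\fa\supseteq\fc\subseteq\fb$ be an
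amalgam of restricted Lie algebras, on which a finite group $\Gamma$
acts. We form the skew group algebras
\[
R_\fa=u(\fa)\rtimes\Gamma,\qquad R_\fb=u(\fb)\rtimes\Gamma,\qquad
R_\fc=u(\fc)\rtimes\Gamma .
\]
Since $R_\fa=\bigoplus_{\gamma}\gamma\,u(\fa)$, the monomials
\eqref{pbw} are a basis of $R_\fa$ over $R_\fc$. Likewise $R_\fb$ is free
over $R_\fc$.

\begin{defi}
A \emph{glued module} is a non-zero finite dimensional vector space with
a free $R_\fa$-module structure and a free $R_\fb$-module structure
which agree on $R_\fc$.
\end{defi}

\begin{lem}\label{gluedexist}
Glued modules exist.
\end{lem}
\begin{proof}
Let $r$ and $s$ be the ranks of $R_\fa$ and $R_\fb$ over $R_\fc$. Then
$R_\fa^{\oplus s}$ and $R_\fb^{\oplus r}$ are free $R_\fc$-modules of the
same rank. Identify them by any isomorphism.
\end{proof}

Let $V$ be a glued module and let $n\in\End_{R_\fc}(V)$. Let $V_n$ be the
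space $V\oplus V$, on which $a\in R_\fa$ and $b\in R_\fb$ act by
\[
\begin{pmatrix}a&0\\0&a\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&n\\0&1\end{pmatrix}
\begin{pmatrix}b&0\\0&b\end{pmatrix}
\begin{pmatrix}1&-n\\0&1\end{pmatrix}
=\begin{pmatrix}b&[n,b]\\0&b\end{pmatrix}.
\]
This is again a glued module. So is $V^+=\bigoplus_nV_n$, where $n$ runs
over a $k$-basis of $\End_{R_\fc}(V)$.

\begin{prop}\label{glue}
There is a glued module $W$ with the following properties.
\begin{itemize}
\item[(i)] The images of $R_\fa$ and $R_\fb$ in $\End(W)$ meet in the
image of $R_\fc$.
\item[(ii)] If $a\in\fa\setminus\fc$ and $b\in R_\fb\setminus R_\fc$, then
$a$ and $b$ do not commute on $W$.
\end{itemize}
\end{prop}
\begin{proof}
Let $V$ be a glued module. Given an $R_\fc$-linear map
$\lambda:V\to R_\fc$ and a vector $v\in V$, we obtain an element
$n_{\lambda,v}\in\End_{R_\fc}(V)$ by setting
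$n_{\lambda,v}(w)=\lambda(w)v$.

We first show that $V^+$ satisfies (i). Suppose that $b\in R_\fb$ acts on
$V^+$ in the same way as some element of $R_\fa$. Then $[n,b]=0$ for all
$n\in\End_{R_\fc}(V)$. Since $V$ is free over $R_\fc$, we may choose $w$
and $\lambda$ with $\lambda(w)=1$. For every $v\in V$ we have
\[
bv=b\,n_{\lambda,v}(w)=n_{\lambda,v}(bw)=\lambda(bw)v .
\]
As $R_\fb$ acts faithfully, $b=\lambda(bw)\in R_\fc$.

Next we show that if $V$ satisfies (i), then $V^+$ satisfies (ii). The
upper right block of $[b,a]$ on $V_n$ is
\[
[[n,b],a]=nba-bna-anb+abn .
\]
This is linear in $n$, so it is enough to find one $n$ for which it is
non-zero. Let $w$ be a member of an $R_\fa$-basis of $V$. Taking $a_1=a$
in \eqref{pbw}, we see that $w$ and $aw$ belong to an $R_\fc$-basis of
$V$. Choose $\lambda$ with $\lambda(w)=0$ and $\lambda(aw)=1$. Then
\[
[[n_{\lambda,v},b],a]\,w=\bigl(\lambda(baw)-b-a\lambda(bw)\bigr)v .
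\]
If this vanished for all $v$, then $b$ would act on $V$ as the element
$\lambda(baw)-a\lambda(bw)$ of $R_\fa$. This contradicts (i).

Hence $W=(V^+)^+$ has both properties.
\end{proof}

\begin{cor}\label{restamal}
The amalgam $\fa\supseteq\fc\subseteq\fb$ has a strong finite dimensional
restricted completion, with an action of $\Gamma$ for which both
embeddings are equivariant.
\end{cor}
\begin{proof}
Take $\gl(W)$, on which $\Gamma\subseteq R_\fc^\times$ acts by
conjugation. The completion is strong by Proposition~\ref{glue}(i), since
$\fa\cap R_\fc=\fa\cap u(\fc)=\fc$.
\end{proof}

\section{Levels}\label{seclevel}

Let $L$ be a finite dimensional Lie algebra. Its \emph{universal
$p$-envelope} $\wh L$ is the smallest Lie subalgebra of $U(L)$ which
contains $L$ and is closed under $p$-th powers. If $b_1,\ldots,b_n$ is a
basis of $L$, then
\begin{equation}\label{envbasis}
\{b_i^{p^j}:1\le i\le n,\ j\ge0\}\quad\text{is a basis of }\wh L .
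\end{equation}
Indeed, these elements are linearly independent by the
Poincar\'e--Birkhoff--Witt theorem. Their brackets lie in $L$, because
$\ad(b^{p^j})=(\ad b)^{p^j}$, and so Jacobson's formula for $(x+y)^p$
shows that their span is closed under $p$-th powers. If $C\subseteq L$ is
a subalgebra, then $\wh C\subseteq\wh L$. An isomorphism $\varphi$ of Lie
algebras induces a restricted isomorphism $\wh\varphi$ of the envelopes.

\begin{defi}
A \emph{level} of $L$ is a subspace $J\subseteq\wh L$ of finite
codimension which is central in $U(L)$, is closed under $p$-th powers,
and satisfies $J\cap L=0$. We write $L_J=\wh L/J$.
\end{defi}

Thus $L_J$ is a finite dimensional restricted Lie algebra containing $L$.
A representation of $L$ extends to $U(L)$, and if it kills $J$ then it
gives a $u(L_J)$-module. The intersection of finitely many levels is a
level. If $C\subseteq L$ is a subalgebra, then $I=J\cap\wh C$ is a level
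of $C$, and $C_I$ is a restricted subalgebra of $L_J$.

Let $b\in L$. The operators $(\ad b)^{p^j}$ are linearly dependent, so
there is a monic $p$-polynomial $f$ with $f(\ad b)=0$. Replacing $f$ by
$f^p$, we can make its degree as large as we wish. We can also choose one
$f$ which works for finitely many elements and on finitely many finite
dimensional algebras, by applying this to a direct sum of operators.
Since $[f(b),y]=f(\ad b)y$ for $y\in L$, the element $f(b)$ is central in
$U(L)$. We put
\[
J(f,b)=\langle f(b)^{p^j}:j\ge0\rangle_k .
\]

\begin{lem}\label{extlevel}
Let $C\subseteq L$ be a subalgebra, and let $I$ be a level of $C$ which
is central in $U(L)$. Let $b_1,\ldots,b_r$ be a basis of a complement to
$C$. Let $f_i$ be a monic $p$-polynomial of degree $p^{d_i}$, with
$d_i\ge1$, such that $f_i(\ad b_i)=0$. Then
\[
J=I\oplus J(f_1,b_1)\oplus\cdots\oplus J(f_r,b_r)
\]
is a level of $L$ with $J\cap\wh C=I$. The elements $b_i^{p^j}$, for
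$0\le j<d_i$, form a basis of a complement to $C_I$ in $L_J$. In
particular, $L\cap C_I=C$ in $L_J$.
\end{lem}
\begin{proof}
The space $J$ is central. It is closed under $p$-th powers, since the
$p$-th power map is additive on the centre. By \eqref{envbasis},
\[
\wh L=\wh C\oplus\bigoplus_i\langle b_i^{p^j}:j\ge0\rangle_k ,
\]
and $J$ is compatible with this decomposition. As $f_i^{p^j}$ is a monic
$p$-polynomial of degree $p^{d_i+j}$, the elements $b_i^{p^j}$ with
$j<d_i$ span a complement to $J(f_i,b_i)$ in the $i$-th summand. All the
assertions follow.
\end{proof}

Taking $C=0$, we see that levels exist.

\begin{prop}\label{common}
Let a finite group $\Gamma$ act on an amalgam $A\supseteq C\subseteq B$.
There are $\Gamma$-stable levels $J_A$ of $A$ and $J_B$ of $B$, and a
level $I$ of $C$, such that
\[
J_A\cap\wh C=I=J_B\cap\wh C,\qquad A\cap C_I=C\ \text{ in }A_{J_A}.
\]
Given $b\in B\setminus C$ and $N\ge0$, we may also require that
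$b,b^p,\ldots,b^{p^N}$ be linearly independent in $B_{J_B}/C_I$.
\end{prop}
\begin{proof}
Choose a basis $c_i$ of $C$, and a monic $p$-polynomial $f$ of degree at
least $p$ which kills each $\ad c_i$ both on $A$ and on $B$. Then
$I_0=\bigoplus_iJ(f,c_i)$ is a level of $C$ which is central in $U(A)$
and in $U(B)$. The same holds for the $\Gamma$-stable level
$I=\bigcap_\gamma\gamma I_0$.

Lemma~\ref{extlevel} extends $I$ to levels $J'_A$ and $J'_B$. In the case
of $B$ we take $b_1=b$ and $d_1>N$. These levels have all the required
properties except stability under $\Gamma$. Put
$J_A=\bigcap_\gamma\gamma J'_A$ and $J_B=\bigcap_\gamma\gamma J'_B$. Their
intersections with $\wh C$ are still $I$, since $I$ and $\wh C$ are
$\Gamma$-stable. The other two conditions persist when $J'_A$ and $J'_B$
are replaced by smaller levels containing $I$.
\end{proof}

\section{Amalgams}\label{secamal}

\subsection{Positive characteristic}

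\begin{thm}\label{amal}
Let a finite group $\Gamma$ act on an amalgam $A\supseteq C\subseteq B$.
\begin{itemize}
\item[(i)] There is a strong completion $D=\fsl_m(k)$, with $m\ge3$ and
$p\nmid m$, and an action of $\Gamma$ on $D$ for which both embeddings
are equivariant.
\item[(ii)] Given $a\in A\setminus C$, $b\in B\setminus C$ and $N\ge0$, we
may choose $D$ so that the elements $(\ad b)^{p^j}a$, for $0\le j\le N$,
are linearly independent.
\end{itemize}
\end{thm}
\begin{proof}
Choose levels as in Proposition~\ref{common}. Then
\[
\fa=A_{J_A},\qquad\fb=B_{J_B},\qquad\fc=C_I
\]
form a restricted amalgam with an action of $\Gamma$. Let $W$ be as in
Proposition~\ref{glue}. By the proof of Corollary~\ref{restamal},
$\gl(W)$ is an equivariant completion in which
$A\cap B\subseteq A\cap\fc=C$.

For (ii), let $\lambda_0,\ldots,\lambda_N\in k$ be not all zero, and put
$b'=\sum_j\lambda_jb^{p^j}\in\fb$. Then $b'\notin\fc$, so
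$b'\notin R_\fc$. Also $a\notin\fc$. Proposition~\ref{glue}(ii) gives
\[
\sum_j\lambda_j(\ad b)^{p^j}a=[b',a]\ne0\quad\text{in }\gl(W).
\]

Finally, choose $m>\dim W$ with $m\ge3$ and $p\nmid m$. Embed $\gl(W)$ in
$\fsl_m(k)$ by $x\mapsto\diag(x,-\tr x,0,\ldots,0)$, and let $\gamma$ act
by conjugation with $\diag(\gamma,1,\ldots,1)$.
\end{proof}

The algebras $\fsl_m(k)$ occurring in the Theorem are simple.

\begin{cor}\label{simpleenv}
Every locally finite Lie algebra of countable dimension embeds in the
union of a chain of simple Lie algebras of the form $\fsl_m(k)$. In
particular, it embeds in a simple locally finite Lie algebra.
\end{cor}
\begin{proof}
Write the algebra as the union of finite dimensional subalgebras
$0=L_0\subseteq L_1\subseteq\cdots$, and put $D_0=0$. Given
$D_n\supseteq L_n$, let $D_{n+1}$ be a completion of
$D_n\supseteq L_n\subseteq L_{n+1}$ as in Theorem~\ref{amal}. The union
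of the $D_n$ has the required properties.
\end{proof}

\subsection{Derivations}

Let $C$ be a subalgebra of $A$. A \emph{derivation} $d:C\to A$ is a
linear map such that $d[x,y]=[dx,y]+[x,dy]$.

\begin{thm}\label{deriv}
Let $A$ be finite dimensional and let $d:C\to A$ be a derivation. Then
there are a finite dimensional Lie algebra $D\supseteq A$ and an element
$t\in D$ such that $[t,x]=dx$ for all $x\in C$.
\end{thm}
\begin{proof}
Choose a basis $c_i$ of $C$, and a monic $p$-polynomial $f$ which kills
each $\ad c_i$ on $A$. The elements $z_i=f(c_i)$ are central in $U(A)$.
Let $I=\bigoplus_iJ(f^p,c_i)$, which is the span of the $z_i^{p^j}$ with
$j\ge1$. By Lemma~\ref{extlevel} it is a level of $C$, and it extends to
a level $J$ of $A$. Put $V=u(A_J)$. This is a faithful $A$-module, and it
is free over $u(C_I)$.

Let $\varepsilon^2=0$, and let $x\in C$ act on
$V[\varepsilon]=V\oplus\varepsilon V$ by $x+\varepsilon\,dx$. This is a
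representation, since $d$ is a derivation. The element $z_i$ acts as
$z_i+\varepsilon z_i'$, where $z'_i$ lies in the image of $U(A)$ in
$\End(V)$. Therefore $z_i$ and $z'_i$ commute, and
\[
(z_i+\varepsilon z'_i)^p=z_i^p=0\quad\text{on }V[\varepsilon].
\]
So $I$ acts as zero, and $V[\varepsilon]$ is a $u(C_I)$-module. The
surjection $V[\varepsilon]\to V$ splits, since $V$ is free. Write a
splitting as $v\mapsto v+\varepsilon tv$, with $t\in\End(V)$. Its
equivariance says that $dx+xt=tx$ for all $x\in C$. We take $D=\gl(V)$.
\end{proof}

\subsection{Characteristic zero}\label{seczero}

In this subsection $k$ has characteristic zero. We write
$\fsl_a=\fsl_a(k)$. Consider the two embeddings
\begin{align*}
\iota_0&:\fsl_a\oplus\fsl_b\to\fsl_a\oplus\fsl_{a+b},&
(x,y)&\mapsto(x,\diag(x,y)),\\
\iota_1&:\fsl_a\oplus\fsl_b\to\fsl_{a+b}\oplus\fsl_b,&
(x,y)&\mapsto(\diag(x,y),y).
\end{align*}
Let $C=\fsl_2\oplus\fsl_2$. For a sequence
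$\omega=(\omega_1,\omega_2,\ldots)$ of zeros and ones, we apply
$\iota_{\omega_1},\iota_{\omega_2},\ldots$ in turn and obtain a chain
\[
C=L_{\omega,0}\subseteq L_{\omega,1}\subseteq\cdots .
\]
Its union $L_\omega$ is locally finite and of countable dimension.

\begin{prop}\label{zero}
Suppose that $\omega$ and $\omega'$ first differ in position $n$. Then
the amalgam $L_{\omega,n}\supseteq C\subseteq L_{\omega',n}$ has no
finite dimensional completion.
\end{prop}
\begin{proof}
Let $h=(\diag(1,-1),0)$ and $h'=(0,\diag(1,-1))$ in $C$. At any stage of
a chain, let $h_i$ and $h'_i$ be the components of $h$ and $h'$ in the
$i$-th simple ideal, and put
\[
v_i=\bigl(\tr(h_i^2),\tr(h_i'^2)\bigr)\in\mathbf Z^2,\qquad i=1,2.
\]
At stage $0$ these vectors are $(2,0)$ and $(0,2)$. The map $\iota_0$
replaces $(v_1,v_2)$ by $(v_1,v_1+v_2)$, and $\iota_1$ replaces it by
$(v_1+v_2,v_2)$. So the two vectors remain linearly independent.

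Suppose that some stage is contained in a finite dimensional Lie algebra
$D$, with Killing form $\kappa$. The two simple ideals are orthogonal for
$\kappa$, and on each of them $\kappa$ is a multiple of the trace form.
The multiple is a positive rational number, because a coroot acts on $D$
with integer eigenvalues which are not all zero. Hence
\[
v=\bigl(\kappa(h,h),\kappa(h',h')\bigr)
\]
is a combination, with positive rational coefficients, of the two vectors
attached to that stage.

Now let $D$ be a finite dimensional completion, and let $v_1,v_2$ be the
vectors at the common stage $n-1$. Then $v$ is a positive combination of
$v_1$ and $v_1+v_2$, and also of $v_1+v_2$ and $v_2$. Writing
$v=s_1v_1+s_2v_2$, we get both $s_1>s_2$ and $s_2>s_1$.
\end{proof}

\begin{cor}\label{nouniv}
If $k$ is countable, then a locally finite Lie algebra of countable
dimension contains copies of $L_\omega$ for only countably many $\omega$.
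\end{cor}
\begin{proof}
There are only countably many embeddings of $C$ in such an algebra. By
Proposition~\ref{zero}, each of them extends to $L_\omega$ for at most
one $\omega$.
\end{proof}

\section{The universal algebra}\label{secuniv}

A locally finite Lie algebra of countable dimension is \emph{universal}
if every locally finite Lie algebra of countable dimension embeds in it.
It is \emph{homogeneous} if every isomorphism between finite dimensional
subalgebras extends to an automorphism.

We use Fra\"iss\'e's theorem \cite[\S7.1]{hodges}. Let $\KK$ be a
non-empty class of finitely generated structures in a countable language,
with countably many isomorphism types. Suppose that $\KK$ is closed under
finitely generated substructures, and has the joint embedding and
amalgamation properties. Then there is a unique countable homogeneous
structure whose finitely generated substructures are, up to isomorphism,
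the members of $\KK$. It is called the \emph{limit} of $\KK$. If
$A\subseteq B$ lie in $\KK$, then every embedding of $A$ in the limit
extends to $B$.

\begin{thm}\label{univ}
Let $k$ be a countable field of any characteristic. A universal locally
finite Lie algebra of countable dimension exists if and only if $k$ has
positive characteristic. In that case there is, up to isomorphism,
exactly one homogeneous universal algebra $\HH_k$. It has the following
properties.
\begin{itemize}
\item[(i)] It is the union of a chain of simple algebras $\fsl_m(k)$.
\item[(ii)] If $C\subseteq\HH_k$ is a finite dimensional subalgebra and
$d:C\to\HH_k$ is a derivation, then there is $t\in\HH_k$ with $[t,x]=dx$
for all $x\in C$.
\item[(iii)] $[\HH_k,x]=\HH_k$ for every non-zero $x\in\HH_k$. In
particular, $\HH_k$ is simple.
\end{itemize}
\end{thm}
\begin{proof}
In characteristic zero there is no universal algebra, by
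Corollary~\ref{nouniv}. Suppose that $k$ has characteristic $p$. We
regard Lie algebras as structures with one function symbol for each
scalar. The finite dimensional ones have countably many isomorphism
types, and direct sums give joint embeddings. By Theorem~\ref{amal} they
have a limit $\HH_k$. Extending embeddings step by step along a chain of
finite dimensional subalgebras shows that $\HH_k$ is universal.
Uniqueness is part of Fra\"iss\'e's theorem.

Every finite dimensional subalgebra $A\subseteq\HH_k$ embeds in a simple
algebra $\fsl_m(k)$, and the inclusion of $A$ extends to an embedding of
that algebra in $\HH_k$. This gives (i). For (ii), let $A$ be the finite
dimensional subalgebra generated by $C$ and $d(C)$. Apply
Theorem~\ref{deriv}, and embed the resulting algebra $D$ in $\HH_k$ over
$A$. For (iii), note that every linear map $kx\to\HH_k$ is a derivation.
\end{proof}

\section{Partial automorphisms}\label{secaut}

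Partial automorphisms $\varphi_1,\ldots,\varphi_n$ of a finite
dimensional Lie algebra $L$ are called \emph{extendable} if there is a
finite dimensional Lie algebra $D\supseteq L$ such that each $\varphi_i$
extends to an automorphism of $D$.

\subsection{A criterion}

\begin{prop}\label{criterion}
Let $k$ be finite. Partial automorphisms $\varphi_i:C_i\to C_i'$ of $L$,
for $1\le i\le n$, are extendable if and only if $L$ has a level $J$ such
that
\[
\wh\varphi_i(J\cap\wh{C_i})=J\cap\wh{C'_i}\qquad\text{for all }i.
\]
\end{prop}
\begin{proof}
Suppose that $J$ exists. Then each $\varphi_i$ extends to an isomorphism
between restricted subalgebras of $L_J$. By Proposition~\ref{resteppa},
we may take $D=\gl(u(L_J))$.

Conversely, suppose that the $\varphi_i$ extend to automorphisms of $D$.
The group $\Aut(D)$ is finite, so intersecting the translates of any
level gives an $\Aut(D)$-stable level $J_D$ of $D$. We take
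$J=J_D\cap\wh L$.
\end{proof}

\begin{thm}\label{one}
Let $k$ be finite. Every single partial automorphism $\varphi:C\to C'$ of
a finite dimensional Lie algebra $L$ is extendable.
\end{thm}
\begin{proof}
Apply Kronecker's classification of pairs of linear maps
\cite[Ch.~XII]{gant} to $\varphi$ and the inclusion $C\to L$. Both maps
are injective, so only two kinds of indecomposable summand occur. In the
first kind both maps are bijective. In the second kind the summand of $L$
has a basis $b_0,\ldots,b_r$, the summand of $C$ is spanned by
$b_0,\ldots,b_{r-1}$, and $\varphi(b_i)=b_{i+1}$.

Let $C_\infty$ be the sum of the summands of the first kind, and let
$\BB$ be the union of the bases of the others. Then
\[
L=C_\infty\oplus\langle\BB\rangle_k,\qquad
C=C_\infty\oplus\langle\BB\cap C\rangle_k,\qquad
C'=C_\infty\oplus\langle\BB\cap C'\rangle_k,
\]
and $\varphi$ maps $\BB\cap C$ bijectively onto $\BB\cap C'$. The space
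$C_\infty$ consists of the elements on which all positive powers of
$\varphi$ are defined. It is therefore a subalgebra.

Choose a level of $C_\infty$ which is central in $U(L)$, as in the proof
of Proposition~\ref{common}. The automorphism $\varphi|_{C_\infty}$ has
finite order. Intersecting the translates of this level, we get a
$\wh\varphi$-stable level $I$ of $C_\infty$ which is still central in
$U(L)$. Choose a single monic $p$-polynomial $f$, of degree at least $p$,
which kills $\ad b$ for all $b\in\BB$. By Lemma~\ref{extlevel},
\[
J=I\oplus\bigoplus_{b\in\BB}J(f,b)
\]
is a level of $L$. By \eqref{envbasis},
$J\cap\wh C=I\oplus\bigoplus_{b\in\BB\cap C}J(f,b)$, and similarly for
$C'$. Since $\wh\varphi(J(f,b))=J(f,\varphi(b))$ for $b\in\BB\cap C$,
Proposition~\ref{criterion} applies.
\end{proof}

\subsection{An obstruction}

Let $E$ be the Lie algebra with basis $h,e$ and bracket $[h,e]=e$. It has
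partial automorphisms $\alpha_0$ and $\beta_0$ with domain $ke$, given by
\[
\alpha_0(e)=h,\qquad\beta_0(e)=h+e .
\]

\begin{thm}\label{two}
Over every field of characteristic $p$, the pair $\alpha_0,\beta_0$ is
not extendable.
\end{thm}
\begin{proof}
Suppose that both maps extend to automorphisms of a finite dimensional
Lie algebra $D\supseteq E$. We may extend scalars and assume that $k$ is
algebraically closed. The operators $\ad e$, $\ad h$ and $\ad(h+e)$ on
$D$ are conjugate, so they have the same eigenvalues. Let $S\subseteq k$
be the additive group generated by these eigenvalues. It is finite, and
it contains $1$ because $[h,e]=e$.

Let $\wp(X)=X^p-X$. A Lie monomial in $h$ and $e$ which involves $e$ more
than once is zero. So Jacobson's formula in $U(E)$ reads
\[
(h+e)^p=h^p+e^p+(\ad h)^{p-1}e=h^p+e^p+e,
\]
that is,
\[
e^p=\wp(h+e)-\wp(h).
\]
Now $e^p$ is central, since $[h,e^p]=pe^p=0$. Hence the three terms of
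this identity commute with one another, and they can be put in triangular
form simultaneously on $D$. It follows that for every eigenvalue
$\lambda$ of $\ad e$ there are $\mu,\nu\in S$ with
$\lambda^p=\wp(\mu)-\wp(\nu)$. Both $\wp$ and the $p$-th power map are
additive, so
\[
\{s^p:s\in S\}\subseteq\wp(S).
\]
The left hand side has $|S|$ elements. The right hand side has $|S|/p$
elements, since the kernel $\mathbf F_p$ of $\wp$ lies in $S$. This is a
contradiction.
\end{proof}

\subsection{Generic automorphisms}

From now on $k$ is finite. The automorphism group of a countable
structure carries the topology of pointwise convergence. We say that such
a group $G$ has a \emph{generic $n$-tuple} if the action of $G$ on $G^n$
by simultaneous conjugation has a comeagre orbit. It has \emph{ample
generics} if this holds for all $n$.

Let $\KK$ be a class of finite structures satisfying the hypotheses of
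Fra\"iss\'e's theorem. An \emph{$n$-system} is a member of $\KK$ together
with $n$ partial automorphisms. An embedding of systems is an embedding
of structures under which each partial automorphism of the target extends
the corresponding one of the source. The $n$-systems have the \emph{weak
amalgamation property} if every system $S$ embeds in a system $T$ with
the following property: any two systems containing $T$ embed in a common
system, by maps which agree on $S$.

Kechris and Rosendal \cite[Theorem~6.2]{kr} prove that the automorphism
group of the limit of $\KK$ has a generic $n$-tuple if and only if the
$n$-systems have the joint embedding property and the weak amalgamation
property. In our classes joint embeddings are given by direct sums.

By Corollary~\ref{restamal}, the finite restricted Lie algebras over $k$
also have a limit, which we denote by $\HH_k^{\mathrm{res}}$.

\begin{prop}\label{generic}
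The group $\Aut(\HH_k)$ has a comeagre conjugacy class, and the group
$\Aut(\HH_k^{\mathrm{res}})$ has ample generics.
\end{prop}
\begin{proof}
Call a system \emph{total} if its partial automorphisms are
automorphisms. Every $1$-system of Lie algebras embeds in a total one, by
Theorem~\ref{one}. Every $n$-system of restricted Lie algebras embeds in
a total one, by Proposition~\ref{resteppa}. In either case it is
therefore enough to amalgamate two total systems $(A;\alpha_i)$ and
$(B;\beta_i)$ over a total subsystem $C$. The pairs $(\alpha_i,\beta_i)$
generate a finite subgroup of $\Aut(A)\times\Aut(B)$, which acts on the
amalgam. An equivariant completion exists by Theorem~\ref{amal} and by
Corollary~\ref{restamal}, respectively.
\end{proof}

\begin{thm}\label{nopair}
The group $\Aut(\HH_k)$ has no generic $n$-tuple for $n\ge2$, and it has
no dense locally finite subgroup.
\end{thm}
\begin{proof}
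We show that the weak amalgamation property fails. We write the proof for
$n=2$. For larger $n$ the additional partial automorphisms are carried
along unchanged.

Let $S=(E;\alpha_0,\beta_0)$, and let $T=(A;\alpha,\beta)$ be any system
containing $S$. Let $A_0$ be the smallest subalgebra of $A$ which
contains $E$ and is closed under $\alpha^{\pm1}$ and $\beta^{\pm1}$
wherever these are defined. Two embeddings of $T$ in a system which agree
on $E$ also agree on $A_0$, because their equaliser has the same closure
properties.

If $A_0$ were contained in $\dom\alpha\cap\dom\beta$, then $\alpha$ and
$\beta$ would restrict to automorphisms of $A_0$, contrary to
Theorem~\ref{two}. We treat the case $A_0\not\subseteq\dom\alpha$; the
other case is the same. The map $\alpha$ takes $A_0\cap\dom\alpha$
bijectively to $A_0\cap\ran\alpha$, so also $A_0\not\subseteq\ran\alpha$.
Choose
\[
x\in A_0\setminus\dom\alpha,\qquad z\in A_0\setminus\ran\alpha .
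\]

Form the amalgam of two copies of $A$ over $\dom\alpha$, which is
embedded in the first copy by $\alpha$ and in the second by inclusion.
Let $N\ge0$. Apply Theorem~\ref{amal}(ii), with $a=z$ in the first copy
and $b=x$ in the second. We obtain a finite Lie algebra $D_N\supseteq A$,
and an embedding $\alpha_N:A\to D_N$ extending $\alpha$, such that the
subalgebra $P_N$ generated by $\alpha_N(x)$ and $z$ has dimension greater
than $N$. Then $T_N=(D_N;\alpha_N,\beta)$ is a system containing $T$.

Suppose that $T_N$ and $T_{N'}$ embed in a common system by maps which
agree on $S$. These maps agree on $x$ and $z$, which lie in $A_0$.
Consequently $\alpha_N(x)$ and $\alpha_{N'}(x)$ have the same image, and
so $\dim P_N=\dim P_{N'}$. This is false when $N'\ge\dim P_N$. Hence no
$T$ witnesses the weak amalgamation property for $S$.

For the last assertion, embed $E$ in $\HH_k$. By homogeneity, a dense
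subgroup of $\Aut(\HH_k)$ contains elements extending $\alpha_0$ and
$\beta_0$. If they generated a finite group, then the translates of $E$
would generate a finite dimensional subalgebra stable under both. This
contradicts Theorem~\ref{two}.
\end{proof}

We collect the results.

\begin{thm}\label{summary}
Let $k$ be a field.
\begin{itemize}
\item[(i)] Finite dimensional Lie algebras over $k$ have the amalgamation
property if and only if $k$ has positive characteristic. In that case
every amalgam has a strong finite dimensional simple completion.
\item[(ii)] Suppose that $k$ is countable. There is a universal locally
finite Lie algebra of countable dimension if and only if $k$ has positive
characteristic. In that case there is a unique homogeneous one, $\HH_k$,
and it is simple.
\item[(iii)] Suppose that $k$ is finite and let $n\ge1$. Then the
following are equivalent: any $n$ partial automorphisms of any finite Lie
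algebra over $k$ are extendable; $\Aut(\HH_k)$ has a generic $n$-tuple;
$n=1$. For restricted Lie algebras, the analogues of the first two
conditions hold for all $n$.
\end{itemize}
\end{thm}
\begin{proof}
Part (i) is Theorem~\ref{amal} and Proposition~\ref{zero}. Part (ii) is
Theorem~\ref{univ}. Part (iii) follows from Theorems~\ref{one},
\ref{two} and~\ref{nopair}, and Propositions~\ref{resteppa}
and~\ref{generic}.
\end{proof}

\end{document}
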